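\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Borderline integrability for advection-diffusion]{Integrability estimates for advection-diffusion equations: the borderline case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L^p$ estimates for $\partial_tu+\dv(bu)=\Delta u$ when $b$ has norm at most $M$ in $L^\infty_tL^d_x$, with no smallness or divergence condition. For $d\ge2$ we prove an estimate better than $L^1$ for every $M$. The critical exponent $p_*$ satisfies $p_*-1\asymp(1+1/M)e^{-\Lambda_dM^d}$, with $\Lambda_d$ explicit and implied constants depending only on $d$. For $d=1$, an arbitrarily small velocity field can concentrate every solution into a Dirac mass. This completes the list of spaces $L^r_tL^q_x$ that yield an estimate better than $L^1$. We also construct a field in $L^\infty_tL^d_x$ whose stochastic differential equation has no weak solution.
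\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{e:PDE}
\partial_tu+\dv(bu)=\Delta u\quad\text{in }(0,1)\times\R^d,\qquad u(0)=u_0 .
\end{equation}
For bounded $b$ and $u_0\in L^1\cap L^\infty$ there is a unique solution in the parabolic class
\begin{equation}\label{e:class}
u\in L^2([0,1];H^1(\R^d)),\qquad\partial_tu\in L^2([0,1];H^{-1}(\R^d)).
\end{equation}
Write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\|\cdot\|_{r,q}$ for that of $L^r([0,1];L^q(\R^d))$. Given $1\le r,q\le\infty$ and $M>0$, we call $p\in[1,\infty]$ \emph{admissible} if
\begin{equation}\label{e:adm}
\|u(t)\|_p\le C\|u_0\|_p\quad\text{for }0\le t\le1,\qquad C=C(d,r,q,p,M),
\end{equation}
for all $u_0\in L^1\cap L^\infty$ and all bounded $b$ with $\|b\|_{r,q}\le M$. The exponent $p=1$ is always admissible, so by interpolation the admissible exponents form an interval.

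\medskip

Bianchini, Colombo, Crippa and Spinolo~\cite{BCCS} showed that for $2/r+d/q>1$ a solution can develop a Dirac mass, so that no estimate better than $L^1$ holds. They also proved the classical estimates of~\cite{LSU} in the subcritical range and on most of the critical line $2/r+d/q=1$. At the borderline point $(r,q)=(\infty,d)$ they gave a self-similar solution that leaves $L^2$, and also $L^{d/(d-1)}$ if $d\ge2$. This does not decide whether some $p>1$ is admissible there.

The positive results at this point that we know of need an extra assumption. For $d\ge3$, the energy method and Sobolev's inequality give~\eqref{e:adm} for $p\le c_d/M$, which is void for large $M$. The theory of form-bounded drifts reaches the critical value of the form bound~\cite{Ki}, and again applies only when $M$ is below a threshold. The works~\cite{BFGM,RZ} assume smallness, continuity in time, or a condition on $\dv b$, and leave the general case open; see~\cite{LZ} for a recent account.

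\medskip

Our main result (Theorem~\ref{t:main}) is that the set of admissible exponents is
\begin{equation}\label{e:table}
\left\{\begin{array}{ll}
[1,\infty]&\text{if }2/r+d/q<1,\\[2pt]
[1,\infty)&\text{if }2/r+d/q=1\text{ and }r<\infty,\\[2pt]
[1,p_*)\text{ or }[1,p_*]&\text{if }(r,q)=(\infty,d)\text{ and }d\ge2,\\[2pt]
\{1\}&\text{if }(r,q)=(\infty,d)\text{ and }d=1,\\[2pt]
\{1\}&\text{if }2/r+d/q>1,
\end{array}\right.
\end{equation}
where $p_*=p_*(d,M)$ satisfies, for every $M>0$,
\begin{equation}\label{e:pstar}
c_d\Big(1+\frac1M\Big)e^{-\Lambda_dM^d}\le p_*-1\le C_d\Big(1+\frac1M\Big)e^{-\Lambda_dM^d},\qquad
\Lambda_d=\frac{(d-1)^{d-1}}{d^{2d}|B_1|}.
\end{equation}
Here $B_R$ is the ball of radius $R$ centred at the origin, and $c_d,C_d$ denote positive constants that depend only on $d$ and may change from line to line. For example, $\Lambda_2=1/(16\pi)$. In particular,
\[
\text{some $p>1$ is admissible}\quad\Longleftrightarrow\quad\frac2r+\frac dq\le1\ \text{ and }\ q>1 .
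\]
The new content is the third and fourth lines of~\eqref{e:table}, together with~\eqref{e:pstar}. The first and last lines, and most of the second, are in~\cite{BCCS}. We do not determine the exact value of $p_*$, nor whether $p_*$ itself is admissible.

\medskip

In \S\ref{s:estimate} we prove the lower bound in~\eqref{e:pstar} for large $M$, by means of a monotone quantity for the dual equation. The proof uses the logarithmic substitution from Trudinger's maximum principle~\cite[\S8.5]{GT} and Talenti's computations on level sets~\cite{Ta}. In \S\ref{s:duhamel} we treat small $M$ and the rest of the critical line by a standard argument, in the spirit of~\cite{Ya}.

In \S\ref{s:self} we prove the upper bound in~\eqref{e:pstar}. The velocity field is self-similar, as in~\cite[\S5]{BCCS}, and its profile is the gradient of a Moser function~\cite{Mo}.

In \S\ref{s:1d} we treat $d=1$. A fast travelling wave with $L^1$ norm $N$ carries a flux close to $e^N-1$, which is larger than $N$. Iterating this gain, we imitate any velocity field by one with arbitrarily small norm. Transport of diffusing particles by waves is known as stochastic Stokes drift~\cite{JL}. The closest counterexample we know is that of Chen and Safonov~\cite{CS}, who disprove H\"older estimates for one-dimensional equations of mixed divergence and nondivergence type. A primitive $m$ of $u$ solves an equation of this type, namely $a\,\partial_tm=\partial_x(a\,\partial_xm)$ with $\partial_x\log a=-b$. In our example $\log a$ has arbitrarily small total variation in $x$.

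In \S\ref{s:cantor} we show that the estimates of \S\ref{s:estimate} cannot lead to a general existence theory. There is $b\in L^\infty_tL^d_x$ for which the equation
\begin{equation}\label{e:SDE}
dX_t=b(t,X_t)\,dt+\sqrt2\,dW_t
\end{equation}
has no weak solution. Weak existence holds when $1/r+d/q<1$ and can fail when $1/r+d/q>1$~\cite{Kr,BG}. At $(r,q)=(\infty,d)$, Krylov's theorem~\cite{Kr} requires the stronger norm $L^d_xL^\infty_t$. Luo and Zhao~\cite{LZ} found a divergence-free field in $L^\infty_tL^d_x$ with a unique weak solution but no strong one.

\section{Proof of the borderline estimate for $d\ge2$}\label{s:estimate}

\begin{thm}\label{t:estimate}
Let $d\ge2$ and $M>0$. There is $\eta=c_de^{-\Lambda_dM^d}\in(0,1)$ such that, if $b$ is bounded and $\|b\|_{\infty,d}\le M$, then the solution of~\eqref{e:PDE} satisfies
\begin{equation}\label{e:equi}
\int_E|u(t)|\,dx\le2\Big(\frac{|E|}{t^{d/2}}\Big)^{\eta}\|u_0\|_1
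\end{equation}
for all $0<t\le1$ and all measurable $E\subset\R^d$. Moreover, for $1\le p\le1+\eta$ and $C=C(d,M,p)$,
\begin{equation}\label{e:Lp}
\|u(t)\|_p\le C\|u_0\|_p,\qquad\|u(t)\|_p\le Ct^{-\frac d2(1-\frac1p)}\|u_0\|_1 .
\end{equation}
\end{thm}

We work with the Lorentz norm
\[
\|f\|_*=\int_0^\infty|\{|f|>\lambda\}|^{2/d}\,d\lambda ,
\]
which is a continuous norm on the Schwartz space $\mathcal S$ because $d\ge2$. The key estimate does not involve time. For $d=2$ it holds with $g=1$ and is a form of the Moser--Trudinger inequality.

\begin{lem}\label{l:key}
Let $d\ge2$. There are constants $K_d,L_d>0$ with the following property. Let $w\in\mathcal S$ be positive and let $b\in L^d$ be continuous. Then there is $g\ge0$ such that
\begin{equation}\label{e:g}
\int gw\,dx=\|w\|_*,\qquad\int g|f|\,dx\le\|f\|_*\quad\text{for all }f,
\end{equation}
and
\begin{equation}\label{e:key}
\int g\,\big(\Delta w-|\nabla w|^2+|b||\nabla w|\big)\,dx\le K_d\Big(\Lambda_d\|b\|_d^d+L_d-\log\frac{\|e^w-1\|_*}{\|w\|_*}\Big).
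\end{equation}
\end{lem}

\begin{proof}
Set $\theta=1-2/d$, $\kappa=d|B_1|^{1/d}$, $\bar w=\max w$ and $a(\lambda)=|\{w>\lambda\}|$.

\medskip\noindent{\bf Step 1: The weight.}
Let $\Gamma(\lambda)$ be the mean of $\sigma\mapsto\sigma^{-\theta}$ over $[a(\lambda),a(\lambda-)]$. Thus $\Gamma$ is nondecreasing, and $\Gamma=a^{-\theta}$ wherever $a$ is continuous. Put $g=\frac2d\Gamma(w)$. The decreasing rearrangement of $g$ is obtained by averaging $\frac2d\sigma^{-\theta}$ over the intervals where the rearrangement of $w$ is constant. Hence $\int_Eg\le|E|^{2/d}$ for every $E$, with equality for $E=\{w>\lambda\}$. The layer cake formula gives~\eqref{e:g}. In particular, all three terms on the left of~\eqref{e:key} are integrable.

\medskip\noindent{\bf Step 2: Reduction to level sets.}
By Sard's theorem the regular values of $w$ form an open set of full measure in $(0,\bar w)$. On this set $a$ is $C^1$ and $-a'=\int_{\{w=\lambda\}}|\nabla w|^{-1}>0$, where integrals over level sets are taken with respect to surface measure. Define functions $z,\rho>0$ and $\beta\ge0$ of the regular value $\lambda$ by
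\[
z=-\frac a{a'},\qquad\int_{\{w=\lambda\}}|\nabla w|=\kappa^2\rho^2a^\theta z,\qquad\int_{\{w=\lambda\}}\frac{|b|^d}{|\nabla w|}=\frac{\kappa^d\beta^d}z .
\]
The level set has area at least $\kappa a^{1-1/d}$ by the isoperimetric inequality, so the Cauchy--Schwarz inequality gives $\rho\ge1$. H\"older's inequality with exponents $d$, $2$, $2/\theta$ and the coarea formula give
\begin{equation}\label{e:beta}
\int_{\{w=\lambda\}}|b|\le\kappa^2\rho\beta a^\theta,\qquad\kappa^d\int_0^{\bar w}\frac{\beta^d}z\,d\lambda\le\|b\|_d^d .
\end{equation}

At regular values, $\int_{\{w>\lambda\}}\Delta w=-\int_{\{w=\lambda\}}|\nabla w|$. By approximation from above, $\int_{\{w>\lambda\}}\Delta w\le0$ for every $\lambda>0$. Also $\int\Delta w=0$, and $\Delta w=0$ a.e.\ on each level set. Since $\Gamma'=\theta a^{-\theta}/z$ at regular values, Fubini's theorem yields
\[
\int\Gamma(w)\Delta w\,dx=\int_{(0,\bar w)}\Big(\int_{\{w>\lambda\}}\Delta w\,dx\Big)\,d\Gamma(\lambda)\le-\theta\kappa^2\int_0^{\bar w}\rho^2\,d\lambda .
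\]
We apply the coarea formula to the other two terms. The left side of~\eqref{e:key} is then at most
\begin{equation}\label{e:1d}
\frac{2\kappa^2}d\int_0^{\bar w}\big[\rho\beta-\rho^2(\theta+z)\big]\,d\lambda .
\end{equation}

\medskip\noindent{\bf Step 3: A pointwise inequality.}
Put $k=1/(d-1)$, $z_*=2/d+k$ and $\xi=\rho z/z_*$. Young's inequality gives
\[
\xi\beta\le\frac1d\Big(\frac{d-1}d\Big)^{d-1}\beta^d+\xi^{1+k}=\Lambda_d\kappa^d\beta^d+\xi^{1+k}.
\]
Since $\rho\ge1$, it follows that
\begin{equation}\label{e:point}
\frac z{z_*}\big[\rho\beta-\rho^2(\theta+z)\big]=\xi\beta-\theta\rho\xi-z_*\xi^2\le\Lambda_d\kappa^d\beta^d-\omega,
\end{equation}
where $\omega=\theta\xi+z_*\xi^2-\xi^{1+k}$.

We bound $\omega$ from below using two tangent lines of the concave function $\xi^k$. The tangent at $1$ gives $\xi^k\le1-k+k\xi$, hence
\[
\omega\ge z_*\xi-\frac2d+\frac2d(\xi-1)^2\ge z-\frac2d .
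\]
The tangent at $\xi_0=(1-1/d)^{d-1}>1/e$ gives $\xi^k\le\theta+\xi/(d\xi_0)\le\theta+e\xi/d$. As $z_*>3/d$, this gives $\omega\ge(3-e)\xi^2/d\ge c_dz^2$. Therefore $\Omega(\lambda)=\int_0^\lambda(\omega/z)\,d\lambda'$ satisfies
\begin{equation}\label{e:Omega}
\Omega'\ge1-\frac2{dz},\qquad\Omega'\ge c_dz\qquad\text{a.e.}
\end{equation}
By~\eqref{e:beta} and~\eqref{e:point}, the quantity~\eqref{e:1d} is at most $K_d(\Lambda_d\|b\|_d^d-\Omega(\bar w))$, with $K_d=2\kappa^2z_*/d$. In particular $\Omega(\bar w)<\infty$.

\medskip\noindent{\bf Step 4: The exponential bound.}
It remains to prove $\|e^w-1\|_*\le C_d\|w\|_*e^{\Omega(\bar w)}$. Let $h(\lambda)=e^\lambda a(\lambda)^{2/d}$, so that $\|e^w-1\|_*=\int_0^{\bar w}h$. Both $\int_0^1h$ and $h(1)$ are at most $e\|w\|_*$, so we may assume $\bar w>1$.

The singular parts of the derivatives of $h$ and $\log h$ are nonpositive, and $h'/h=1-2/(dz)$ a.e. The first inequality in~\eqref{e:Omega} therefore gives $h\le e\|w\|_*e^{\Omega}$ on $[1,\bar w)$. Next, we have $1\le C_d\Omega'-h'/h$ a.e. Indeed, if $z\le1/d$ then $-h'/h\ge1$. Otherwise $-h'/h\ge-1$, and $\Omega'\ge c_d/d$ by~\eqref{e:Omega}. We multiply by $h$ and integrate:
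\[
\int_1^{\bar w}h\le C_d\,e\|w\|_*\int_1^{\bar w}\Omega'e^{\Omega}\,d\lambda+h(1)\le C_d\|w\|_*e^{\Omega(\bar w)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:estimate}]
Fix $0<T\le1$. Duality gives $\int u(T)\phi_0=\int u_0\,\phi(T)$, where
\begin{equation}\label{e:dual}
\partial_t\phi=\Delta\phi+b(T-t,\cdot)\cdot\nabla\phi,\qquad\phi(0)=\phi_0 .
\end{equation}
Assume first that $b$ and $\phi_0$ are smooth and compactly supported, with $0\le\phi_0\le1$ and $\phi_0\not\equiv0$. Then $\phi\in C^\infty([0,T];\mathcal S)$, and $\phi>0$ for $t>0$.

\medskip\noindent{\bf Step 1: The functional.}
Let $\mu(t)=\max\phi(t)$ and $m(t,s)=|\{\phi(t)>s\}|$. For $\nu>\mu(t)$ put $w=\log\frac\nu{\nu-\phi}$ and
\begin{align*}
Y(t,\nu)&=\|w(t)\|_*=\int_0^{\mu(t)}\frac{m(t,s)^{2/d}}{\nu-s}\,ds,\\
Z(t,\nu)&=\|e^{w(t)}-1\|_*=\int_0^{\mu(t)}\frac{\nu\,m(t,s)^{2/d}}{(\nu-s)^2}\,ds=-\nu\,\partial_\nu Y(t,\nu).
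\end{align*}
With $P=\exp(\Lambda_dM^d+L_d+1+1/K_d)$, define
\[
F(t,\nu)=\nu^P\big(t+Y(t,\nu)\big),\qquad\mathcal N(t)=\inf_{\nu>\mu(t)}F(t,\nu).
\]
For $t>0$ the infimum is attained. Indeed, $F\to\infty$ as $\nu\to\infty$. Taylor's formula at a maximum point of $\phi(t)$ gives $m(t,s)\ge c(\mu(t)-s)^{d/2}$ for some $c>0$, so $Z\to\infty$ as $\nu\downarrow\mu(t)$. Hence either $F\to\infty$ as $\nu\downarrow\mu(t)$, or $\nu\partial_\nu F=\nu^P(P(t+Y)-Z)$ is negative near $\mu(t)$. At a minimizer we have
\begin{equation}\label{e:stat}
Z=P(t+Y)\ge PY .
\end{equation}

\medskip\noindent{\bf Step 2: $\mathcal N$ is nonincreasing.}
Fix $t_0\in(0,T)$ and a minimizer $\nu$ at time $t_0$. For $t$ near $t_0$,
\[
\partial_tw=\Delta w-|\nabla w|^2+b(T-t,\cdot)\cdot\nabla w .
\]
The function $Y(\cdot,\nu)$ is Lipschitz there. Let $g$ be the weight given by Lemma~\ref{l:key} at time $t$. By~\eqref{e:g}, the function $s\mapsto Y(s,\nu)-\int gw(s)$ has a minimum at $s=t$, so $\partial_tY=\int g\,\partial_tw$ at each point of differentiability. By~\eqref{e:stat} and continuity, $\log(Z/Y)\ge\log P-1$ near $t_0$. Then~\eqref{e:key} and the choice of $P$ give $\partial_tY\le-1$ a.e.\ near $t_0$. For $t$ slightly larger than $t_0$ we obtain
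\[
\mathcal N(t)\le F(t,\nu)\le F(t_0,\nu)=\mathcal N(t_0).
\]

It remains to check that $\mathcal N$ is lower semicontinuous on $(0,T]$. Let $t_j\to t>0$ with $\mathcal N(t_j)$ convergent. The minimizers $\nu_j$ are bounded, so we may assume $\nu_j\to\nu\ge\mu(t)$. Since $Y$ decreases in its second variable, for $\nu'>\nu$ we have
\[
\mathcal N(t)\le F(t,\nu')=\lim_jF(t_j,\nu')\le(\nu'/\nu)^P\lim_j\mathcal N(t_j).
\]
Letting $\nu'\downarrow\nu$ proves the claim. Hence $\mathcal N$ is nonincreasing on $(0,T]$.

\medskip\noindent{\bf Step 3: Conclusion.}
Let $A=|\{\phi_0>0\}|$. By Step 2,
\[
\mathcal N(T)\le\lim_{t\downarrow0}F(t,2)=F(0,2)\le2^PA^{2/d}.
\]
For $0<s<\mu(T)<\nu$ we have $Y(T,\nu)\ge s\,m(T,s)^{2/d}/\nu$. Hence $\mathcal N(T)\ge\mu(T)^PT+s^Pm(T,s)^{2/d}$. With $Q=dP/2>1$, we conclude that
\begin{equation}\label{e:dualest}
\|\phi(T)\|_\infty\le2\big(A\,T^{-d/2}\big)^{1/Q},\qquad|\{\phi(T)>s\}|\le(2/s)^QA\quad\text{for all }s>0 .
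\end{equation}

By the energy estimate, $\phi(T)$ depends continuously in $L^2$ on $\phi_0\in L^2$ and on $b$, under bounded a.e.\ convergence. So, by mollification and truncation, \eqref{e:dualest} holds for every bounded $b$ with $\|b\|_{\infty,d}\le M$ and for $\phi_0=\ind_E$, with $A=|E|<\infty$.

Set $\eta=1/Q$. The first inequality in~\eqref{e:dualest}, duality and positivity give~\eqref{e:equi}. The second says that the map $\phi_0\mapsto\phi(T)$ is of restricted weak type $(Q,Q)$. This map is also a contraction in $L^\infty$. By the Stein--Weiss form of the Marcinkiewicz theorem~\cite[Chapter~4]{BS}, it is bounded on $L^{p'}$ for $Q<p'\le\infty$. Duality gives the first estimate in~\eqref{e:Lp}.

Finally, by~\eqref{e:equi} and the $L^1$ bound, the decreasing rearrangement of $|u(t)|$ is at most $\min\{\sigma^{-1},2\sigma^{\eta-1}t^{-d\eta/2}\}\|u_0\|_1$. Since $(1-\eta)p<1$, integrating its $p$-th power gives the second estimate.
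\end{proof}

\begin{rem}
Theorem~\ref{t:estimate} also holds for unbounded $b$, for every solution in the class~\eqref{e:class} with $u_0\in L^1\cap L^\infty$ and $bu\in L^2_{t,x}$. The last condition is automatic when $d\ge3$.

To see this, let $u_j$ be the solution with velocity $b_j=b\ind_{\{|b|\le j\}}$. Then $v=u-u_j$ solves $\partial_tv+\dv(b_jv+f_j)=\Delta v$, where $f_j=(b-b_j)u\to0$ in $L^2_{t,x}$. Let $\Psi\in C^1$ equal $(|s|-1)_+^d$ for $|s|\le2$ and be affine on each remaining half-line. For $\sigma>0$, the function $y=\int\Psi(v/\sigma)\,dx$ satisfies $y(0)=0$ and
\[
y'\le\frac1{4\sigma^2}\int\Psi''(v/\sigma)|b_jv+f_j|^2\,dx\le C_dM^2(1+y)+C_d\sigma^{-2}\|f_j\|_2^2 ,
\]
by H\"older's inequality and $\Psi''\le C_d\Psi^{1-2/d}$. Thus $\limsup_jy(t)\le C(d,M)$ for every $\sigma$. Letting $\sigma\to0$ shows that $u_j(t)\to u(t)$ in measure, and Fatou's lemma applies.
\end{rem}

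\section{Large exponents via Duhamel's formula}\label{s:duhamel}

\begin{thm}\label{t:duhamel}
Let $2/r+d/q=1$ and $1<q<\infty$. If $r<\infty$, every $p<\infty$ is admissible. If $r=\infty$ and $M\le c_d$, then $p_*\ge c_d/M$.
\end{thm}

\begin{proof}
Fix a finite $p\ge2\max\{q,q'\}$ and set $[f]_p=\sup_E|E|^{1/p-1}\int_E|f|$. This norm satisfies $[f]_p\le\|f\|_p$ and $|\{|f|>\lambda\}|\le([f]_p/\lambda)^p$, and it does not increase under convolution with the heat kernel $G_\tau$. Let $N=\sup_t[u(t)]_p$, which is finite since $b$ is bounded.

For $0<\tau<t$, split $u(t-\tau)$ at the height $N\tau^{-d/(2p)}$. The part above this height has $L^{p/2}$ norm at most $2N\tau^{d/(2p)}$. Applying the inequalities of H\"older and Young to each part, we find
\[
\|\nabla G_\tau*(bu)(t-\tau)\|_\sigma\le C_dN\,\|b(t-\tau)\|_q\,\tau^{-\frac1{r'}+\frac d2(\frac1\sigma-\frac1p)}\qquad\text{for }\sigma\in\{p/2,\infty\}.
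\]
We integrate Duhamel's formula
\[
u(t)=G_t*u_0-\int_0^t\nabla G_\tau*(bu)(t-\tau)\,d\tau
\]
over a set $E$, using $\sigma=p/2$ for $\tau<|E|^{2/d}$ and $\sigma=\infty$ otherwise. By H\"older's inequality in time, each of the two ranges contributes at most $C_d\,pN\|b\|_{r,q}|E|^{1-1/p}$. Hence
\[
N\le[u_0]_p+C_d\,p\,\|b\|_{r,q}N .
\]
If $C_d\,p\|b\|_{r,q}\le1/2$, the solution operator is of weak type $(p,p)$, and all smaller exponents are admissible by interpolation with $L^1$. For $r=\infty$ we choose $p=1/(2C_dM)$. For $r<\infty$ we take any large $p$ and divide $[0,1]$ into at most $1+(2C_d\,pM)^r$ intervals on which the smallness condition holds.
\end{proof}

\section{First example: self-similar potential wells}\label{s:self}

\begin{thm}\label{t:self}
Let $M>0$.
\begin{enumerate}
\item If $d\ge2$, there is a smooth field $b$ on $[0,1)\times\R^d$, supported in $B_1$ at each time, with $\|b\|_{\infty,d}\le M$ and the following property. If $u_0\in L^1\cap L^\infty$ is nonnegative and $\int_{B_1}u_0>0$, then
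\[
\lim_{t\uparrow1}\|u(t)\|_p=\infty\qquad\text{for every }p>1+C_d\Big(1+\frac1M\Big)e^{-\Lambda_dM^d}.
\]
\item If $d\ge1$, $2/r+d/q=1$ and $r<\infty$, then $p=\infty$ is not admissible.
\end{enumerate}
\end{thm}

\begin{proof}
\noindent{\bf Step 1: An eigenvalue problem.}
Let $V\in C_c^\infty(B_1)$ be nonnegative and nonzero. Put $I=\int(e^V-1)\,dy$ and $H=V+|y|^2/4$. For $R\ge2$ let
\[
\gamma=\min_{f\in H_0^1(B_R)\setminus\{0\}}\frac{\int|\nabla f|^2e^H\,dy}{\int f^2e^H\,dy}.
\]
Let $\Phi$ be a positive minimizer, so that $\Delta\Phi+\nabla H\cdot\nabla\Phi=-\gamma\Phi$ in $B_R$. We claim that, for large $R$,
\begin{equation}\label{e:gamma}
\gamma\le\frac{C_d}I,\qquad\gamma\le\frac d2-c_d\,\frac I{1+I}.
\end{equation}
For the first bound, take a fixed $f\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For the second, note that the quotient of $f=e^{-|y|^2/4}$ on $\R^d$ equals
\[
\frac d2-\frac{\int(d/2-|y|^2/4)(e^V-1)e^{-|y|^2/4}\,dy}{\int e^{V-|y|^2/4}\,dy}.
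\]
Here $d/2-|y|^2/4\ge1/4$ on the support of $V$. Truncating $f$ at a large radius proves the claim.

\medskip\noindent{\bf Step 2: Blow-up.}
Extend $\Phi$ by zero. With $y=x/\sqrt{1-t}$, define
\[
b(t,x)=\frac{\nabla V(y)}{\sqrt{1-t}},\qquad\psi(t,x)=(1-t)^{-\gamma}\Phi(y).
\]
Then $\|b(t)\|_d=\|\nabla V\|_d$. Moreover $\partial_t\psi+b\cdot\nabla\psi+\Delta\psi\ge0$ in distributions: there is equality for $|y|<R$, and the outer normal derivative of $\Phi$ is nonpositive. Thus $\int u\psi\,dx$ is nondecreasing when $u_0\ge0$, and
\begin{equation}\label{e:blow}
\int u_0\Phi\,dx\le(1-t)^{\frac d{2p'}-\gamma}\,\|\Phi\|_{p'}\,\|u(t)\|_p .
\end{equation}
It follows that $\|u(t)\|_p\to\infty$ if $p-1>2\gamma/(d-2\gamma)$. By~\eqref{e:gamma},
\[
\frac{2\gamma}{d-2\gamma}\le C_d\min\Big\{1,\frac1I\Big\}\frac{1+I}I\le\frac{2C_d}I .
\]

\medskip\noindent{\bf Step 3: Choice of the well.}
To prove (1) we need $\|\nabla V\|_d\le M$ and $I\ge c_d\min\{M,1\}e^{\Lambda_dM^d}$. For $M\le1$ a multiple of a fixed bump function works. For $M>1$ consider
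\[
V(y)=\frac{d^2}{d-1}\min\Big\{\log_+\frac1{|y|},\,L\Big\},\qquad L=\frac{d-1}d\,\Lambda_dM^d .
\]
We have $\|\nabla V\|_d^d=\big(\frac{d^2}{d-1}\big)^dd|B_1|L=M^d$. Integrating over $|y|<e^{-L}$ gives
\[
I\ge|B_1|e^{-dL}\big(e^{d^2L/(d-1)}-1\big)\ge|B_1|\big(e^{\Lambda_dM^d}-1\big).
\]
Approximate $V$ in $W^{1,d}_0(B_1)$ by nonnegative test functions whose gradients have norm $M$. By Fatou's lemma, one of them keeps at least half of this lower bound.

\medskip\noindent{\bf Step 4: Proof of (2).}
Take $V=\varepsilon V_0$, with $V_0$ a fixed bump function and $\varepsilon$ small. By~\eqref{e:gamma}, $d/2-\gamma\ge c\varepsilon$. Switch $b$ off at time $1-\tau$. Then $\|b\|_{r,q}^r=C\varepsilon^r\log(1/\tau)$, and we choose $\tau$ so that this equals $M^r$. For $u_0=\ind_{B_R}$, inequality~\eqref{e:blow} gives
\[
\|u(1-\tau)\|_\infty\ge\exp\big(cM^r\varepsilon^{1-r}/C\big).
\]
Since $r\ge2$, this is unbounded as $\varepsilon\to0$.
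\end{proof}

\section{Second example: travelling waves in dimension one}\label{s:1d}

\begin{thm}\label{t:1d}
For every $\varepsilon>0$ there is $b\in C([0,1];L^1(\R))$ with $\|b\|_{\infty,1}\le\varepsilon$, belonging to $C_c^\infty([0,T]\times\R)$ for each $T<1$, such that for every $u_0\in L^1(\R)$ the solution of~\eqref{e:PDE} satisfies
\[
u(t)\rightharpoonup\Big(\int_\R u_0\,dx\Big)\delta_0\qquad\text{as }t\uparrow1 .
\]
\end{thm}

We use the stochastic equation~\eqref{e:SDE}. For smooth $b$, the density of $X_t$ solves~\eqref{e:PDE}. Given a nonnegative $A\in C_c^\infty((0,1)\times\R)$, let $X^\zeta$ be the solution with drift $A$ started at $\zeta$. Define the displacement due to $A$, and the \emph{flux} of $A$, by
\[
D^\zeta=\int_0^1A(t,X^\zeta_t)\,dt,\qquad\mathcal F(A)=\int_\R\E D^\zeta\,d\zeta .
\]
Note that $0\le D^\zeta\le C$ and $\E D^\zeta\le Ce^{-c\zeta^2}$, with constants depending on $A$. The first lemma shows that the flux can exceed the norm.

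\begin{lem}\label{l:flux}
For every $N>0$ there is such an $A$ with $\|A\|_{\infty,1}\le N$ and $\mathcal F(A)\ge N+N^2/2$.
\end{lem}

\begin{proof}
Choose $\sigma>0$ with $e^{-\sigma}(e^N-1)>N+N^2/2$, and a nonnegative $\beta\in C_c^\infty((0,\sigma))$ with integral $N$. Define $\chi$ by
\[
\chi(-\infty)=0,\qquad\chi'(x)=\int_x^\infty\beta(s)\exp\Big(\int_x^s(\beta-1)\Big)\,ds .
\]
Then $\chi$ is bounded and nondecreasing, and $\chi''+(\beta-1)\chi'=-\beta$. For $x\le0$ we have $\chi'(x)\ge e^{x-\sigma}(e^N-1)$. Hence $\chi(\infty)>N+N^2/2$.

Let $Y^\zeta$ solve $dY=(\beta(Y)-1)\,dt+\sqrt2\,dW$ with $Y_0=\zeta$. This is the motion under the drift $\beta(x-t)$, seen from the moving frame. By It\^o's formula,
\[
J_L(\zeta):=\E\int_0^L\beta(Y^\zeta_t)\,dt=\chi(\zeta)-\E\chi(Y_L^\zeta)\le\chi(\infty).
\]
Take $\zeta=\vartheta L$ with $0<\vartheta<1$. The bound on $J_L$ implies $Y^\zeta_L/L\to\vartheta-1<0$ in probability as $L\to\infty$. Hence $J_L(\vartheta L)\to\chi(\infty)$. By Fatou's lemma, $L^{-1}\int_\R J_L>N+N^2/2$ for large $L$.

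By parabolic scaling, $L^{-1}\int_\R J_L$ is the flux of $\sqrt L\,\beta(\sqrt Lx-Lt)$, a field with $L^1$ norm $N$ at each time. Finally, multiply this field by cutoffs in time that increase to $1$ on $(0,1)$. The displacements converge pathwise by Gronwall's lemma, so by Fatou's lemma one of the cutoffs preserves the inequality.
\end{proof}

\begin{lem}\label{l:mimic}
Let $b\in C_c^\infty([0,T]\times\R)$, let $X$ solve~\eqref{e:SDE} with a given initial value independent of $W$, and let $\varepsilon,\delta>0$. There is $\tilde b\in C_c^\infty((0,T)\times\R)$ with $\sup_t\|\tilde b(t)\|_1\le\varepsilon$ such that the solution $\tilde X$ with drift $\tilde b$, the same initial value and the same noise satisfies
\[
\E\sup_{t\le T}|\tilde X_t-X_t|\le\delta .
\]
\end{lem}

\begin{proof}
The iterates of $N\mapsto N+N^2/2$ starting from $\varepsilon$ tend to infinity. So it suffices to assume $\sup_t\|b(t)\|_1\le N+N^2/2$ and to find $\tilde b$ with $\sup_t\|\tilde b(t)\|_1\le N$. Take $A$ from Lemma~\ref{l:flux} and write $\mathcal F=\mathcal F(A)$.

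\medskip\noindent{\bf Step 1: A random field.}
Let $n$ be a large integer, $h=\sqrt{T/n}$ and $t_k=kh^2$. Choose pairs $(s_k,y_k)\in\{-1,0,1\}\times\R$, independent of each other and of $(X_0,W)$, with
\[
\Prob(s_k=\pm1,\ y_k\in dy)=\mathcal F^{-1}b^\pm(t_k,y)\,dy,
\]
where $b^\pm$ are the positive and negative parts of $b$. The remaining probability is assigned to $(0,0)$. Define
\[
\tilde b(t,x)=\frac{s_k}h\,A\Big(\frac{t-t_k}{h^2},\,s_k\frac{x-y_k}h\Big)\qquad\text{for }t_k\le t\le t_{k+1}.
\]
Every realization belongs to $C_c^\infty((0,T)\times\R)$ and has $L^1$ norm at most $N$ at each time.

\medskip\noindent{\bf Step 2: One time step.}
Constants $C$ below are independent of $n$. Let $D_k=\int_{t_k}^{t_{k+1}}\tilde b(t,\tilde X_t)\,dt$. Write $\E_k$ for the expectation conditional on $X_0$, on $W$ up to time $t_k$, and on the pairs of index less than $k$. Put $x=\tilde X_{t_k}$. Given also $s_k=\pm1$ and $y_k$, the variable $D_k$ has the law of $\pm hD^\zeta$ with $\zeta=\pm(x-y_k)/h$. Since $b^\pm$ are Lipschitz,
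\[
\E_kD_k=\frac{h^2}{\mathcal F}\int_\R\big[b^+(t_k,x-h\zeta)-b^-(t_k,x+h\zeta)\big]\,\E D^\zeta\,d\zeta=h^2b(t_k,x)+O(h^3).
\]
In the same way $\E_k|D_k|\le Ch^2$. As $|D_k|\le Ch$, we get $\E_kD_k^2\le Ch^3$.

\medskip\noindent{\bf Step 3: Summation.}
Doob's inequality for the martingale with increments $D_k-\E_kD_k$ gives
\[
\E\max_{j\le n}\Big|\sum_{k<j}\big(D_k-h^2b(t_k,\tilde X_{t_k})\big)\Big|\le C(nh^3)^{1/2}+Cnh^3\le C\sqrt h .
\]
Since $b$ is bounded and Lipschitz, we also have
\[
\E\sum_{k<n}\Big|\int_{t_k}^{t_{k+1}}b(t,X_t)\,dt-h^2b(t_k,X_{t_k})\Big|\le Ch .
\]
The discrete Gronwall lemma yields $\E\max_k|\tilde X_{t_k}-X_{t_k}|\le C\sqrt h$. Within one step $\tilde X-X$ changes by at most $Ch$, so $\E\sup_t|\tilde X_t-X_t|\le C\sqrt h$. By Fubini's theorem the same bound holds for at least one realization of $\tilde b$. It remains to take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1d}]
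We imitate the field $-x/(1-t)$, which is also the starting point of~\cite[\S4]{BCCS}. Let $X_0$ have the standard Gaussian density $G$, and let $t_k=1-2^{-k}$.

Suppose that $b$ has been defined on $[0,t_k]$, and put $e_k=\E|X_{t_k}|$. On $[t_k,t_{k+1}]$ let $Y$ solve~\eqref{e:SDE} with drift $-x/(1-t)$ and $Y_{t_k}=X_{t_k}$. Then $Y_t$ is the sum of $\frac{1-t}{1-t_k}X_{t_k}$ and a centred Gaussian variable of variance at most $2^{-k}$. By dominated convergence, cutting this drift off at large $|x|$ changes $Y$ arbitrarily little in the norm $\E\sup_t|\cdot|$. Lemma~\ref{l:mimic} therefore provides $b\in C_c^\infty((t_k,t_{k+1})\times\R)$ with
\[
\sup_t\|b(t)\|_1\le2^{-k}\varepsilon,\qquad\E\sup_{t_k\le t\le t_{k+1}}|X_t-Y_t|\le2^{-k/2}.
\]
This defines $b$ inductively, and $b\in C([0,1];L^1)$ with $b(1)=0$.

We have $e_{k+1}\le e_k/2+2^{1-k/2}$, and $\E|X_t|\le e_k+2^{1-k/2}$ on $[t_k,t_{k+1}]$. Hence $\E|X_t|\to0$ as $t\uparrow1$. For $f$ bounded and continuous, we conclude that
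\[
\int fu(t)\,dx=\E\Big[f(X_t)\frac{u_0(X_0)}{G(X_0)}\Big]\longrightarrow f(0)\int u_0\,dx .\qedhere
\]
\end{proof}

\section{Third example: concentration on a Cantor set of times}\label{s:cantor}

A weak solution of~\eqref{e:SDE} on $[0,1]$ is required, as usual, to satisfy $\int_0^1|b(t,X_t)|\,dt<\infty$ almost surely.

\begin{thm}\label{t:cantor}
For every $d\ge1$ there is a compactly supported $b\in L^\infty([0,1];L^d(\R^d))$ such that~\eqref{e:SDE} has no weak solution on $[0,1]$, whatever the initial distribution. For this field, the only nonnegative distributional solution of~\eqref{e:PDE} with $u\in L^\infty_tL^1_x$ and $bu\in L^1_{t,x}$ is $u=0$.
\end{thm}

\begin{proof}
\noindent{\bf Step 1: The velocity field.}
Call $[0,1)$ the \emph{block} of generation $0$. Divide each block of generation $k$ into five equal intervals. The first is its \emph{gap}. The other four are its \emph{children}, and they are the blocks of generation $k+1$.

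Let $\rho_k=R\,5^{-k/2}$, with $R$ large. For $t$ in the gap of a block of generation $k$, set
\[
b(t,x)=-5^{k+1}\rho_k\,\frac x{|x|}\,\ind_{\{|x|\le\rho_k\}},
\]
where $x/|x|$ is any fixed unit vector at $x=0$. At the remaining times, which form a null set, put $b=0$. Then $\|b\|_{\infty,d}=5R^2|B_1|^{1/d}$, and $b\cdot x\le0$ everywhere. Suppose that $X$ is a weak solution, with filtration $(\mathcal G_t)$.

\medskip\noindent{\bf Step 2: One block.}
Let $J$ be a block of generation $k$ with left endpoint $t_J$. Let $\rho(t)$ decrease linearly from $\rho_k$ to $\rho_{k+1}/2$ on its gap, and be constant on the rest of $\bar J$. Consider the events
\[
S_J=\{|X_{t_J}|\le\rho_k/2\},\qquad T_J=\{|X_t|<\rho(t)\text{ for all }t\in\bar J\}.
\]
We have $b\cdot x\le(\rho'/\rho)|x|^2$ for $|x|\le\rho$, and $\int_J\rho^{-2}\le20/R^2$. Apply It\^o's formula to $|X|^2/\rho^2$, stopped when it reaches $1$. On $S_J$ this process starts at a value at most $1/4$. Its drift contributes at most $40d/R^2$, and its martingale part has quadratic variation at most $160/R^2$. By Chebyshev's inequality we can fix $R=R(d)$ such that
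\begin{equation}\label{e:block}
\Prob(T_J^c\mid\mathcal G_{t_J})\le1/24\qquad\text{on }S_J .
\end{equation}
On $T_J$, the event $S_{J'}$ holds for every child $J'$, and the integral of $|b(t,X_t)|$ over the gap of $J$ equals $\rho_k$.

\medskip\noindent{\bf Step 3: Branching.}
We use a recursion familiar from fractal percolation~\cite{CCD}. Call $J$ \emph{$0$-good} if $S_J$ holds. Call it \emph{$(j+1)$-good} if $S_J\cap T_J$ holds and at least three of its children are $j$-good. These events depend only on the path of $X$ on $\bar J$. We claim that
\[
\Prob(J\text{ is not $j$-good}\mid\mathcal G_{t_J})\le1/12\qquad\text{on }S_J .
\]
This is trivial for $j=0$. If $S_J$ holds and $J$ is not $(j+1)$-good, then either $T_J$ fails, or there are two children $J'$ for which $S_{J'}$ holds but $J'$ is not $j$-good. We condition successively at the left endpoints of these two children. By~\eqref{e:block} and induction, the probability is at most $1/24+6/12^2=1/12$.

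Now let $J=[1/5,2/5)$. The drift is bounded before time $1/5$, so $\Prob(S_J)>0$ by Girsanov's theorem. If $J$ is $(j+1)$-good, it contains at least $3^j$ blocks of generation $j+1$ that are $1$-good. Hence, for every $j$,
\[
\Prob\Big(\int_0^1|b(t,X_t)|\,dt\ge3^j\rho_{j+1}\Big)\ge\frac{11}{12}\,\Prob(S_J).
\]
Since $3>\sqrt5$, the integral is infinite with positive probability. This is a contradiction.

\medskip\noindent{\bf Step 4: The advection-diffusion equation.}
A nonzero solution $u$ as in the statement has constant mass. After normalization, it has a narrowly continuous representative $(\mu_t)$ with values in the probability measures. The superposition principle~\cite[Theorem~2.5]{Tr} states that such a solution, if $\int_0^1\!\int|b|\,d\mu_t\,dt<\infty$, is the family of time marginals of a solution of the martingale problem, that is, of a weak solution of~\eqref{e:SDE}. By Step 3 there is none.
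\end{proof}

\section{The range of admissible exponents}

\begin{thm}\label{t:main}
For all $d\ge1$, $1\le r,q\le\infty$ and $M>0$, the set of admissible exponents is given by~\eqref{e:table}, and $p_*$ satisfies~\eqref{e:pstar}.
\end{thm}

\begin{proof}
The examples above are bounded on $[0,T]\times\R^d$ for each $T<1$. Switching them off at times $T\uparrow1$ turns each blow-up into a failure of~\eqref{e:adm}.

The first line of~\eqref{e:table} follows from the $L^\infty$ estimate of~\cite[Lemma~3.2]{BCCS}. In the second line, finite exponents are admissible by Theorem~\ref{t:duhamel} if $q<\infty$, and by the energy estimate~\cite[Theorem~2.1 and Remark~2.2]{BCCS} if $q=\infty$. The exponent $p=\infty$ is excluded by Theorem~\ref{t:self}(2).

In the third line, the lower bound in~\eqref{e:pstar} follows from Theorem~\ref{t:duhamel} for small $M$ and from Theorem~\ref{t:estimate} otherwise. The upper bound is Theorem~\ref{t:self}(1). The fourth line follows from Theorem~\ref{t:1d}.

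For the last line, \cite[Theorem~4.1]{BCCS} provides $b\in L^r_tL^q_x$, bounded before any time $T<1$, and $u_0\in C_c^\infty$ such that $\|u(t)\|_p\to\infty$ as $t\uparrow1$ for every $p>1$. The rescaled field $\sqrt\lambda\,b(\lambda t,\sqrt\lambda x)$, defined for $t<1/\lambda$, has norm $\lambda^{(1-2/r-d/q)/2}\|b\|_{r,q}$. This is less than $M$ for large $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGM} L.~Beck, F.~Flandoli, M.~Gubinelli and M.~Maurelli, \emph{Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness}, Electron. J. Probab. \textbf{24} (2019).

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BCCS} S.~Bianchini, M.~Colombo, G.~Crippa and L.~V.~Spinolo, \emph{Optimality of integrability estimates for advection-diffusion equations}, arXiv:1702.00321.

\bibitem{BG} O.~Butkovsky and S.~Gallay, \emph{Weak existence for SDEs with singular drifts and fractional Brownian or L\'evy noise beyond the subcritical regime}, arXiv:2311.12013.

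\bibitem{CCD} J.~T.~Chayes, L.~Chayes and R.~Durrett, \emph{Connectivity properties of Mandelbrot's percolation process}, Probab. Theory Related Fields \textbf{77} (1988), 307--324.

\bibitem{CS} G.~Chen and M.~Safonov, \emph{On second order elliptic and parabolic equations of mixed type}, arXiv:1401.0351.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JL} K.~M.~Jansons and G.~D.~Lythe, \emph{Stochastic Stokes drift}, Phys. Rev. Lett. \textbf{81} (1998), 3136--3139.

\bibitem{Ki} D.~Kinzebulatov, \emph{Laplacian with singular drift in a critical borderline case}, arXiv:2309.04436.

\bibitem{Kr} N.~V.~Krylov, \emph{On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$}, Ukra\"in. Mat. Zh. \textbf{72} (2020), 1232--1253.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

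\bibitem{LZ} D.~Luo and G.~Zhao, \emph{Strong solvability and its failure for critical SDEs}, arXiv:2610.41128.

\bibitem{Mo} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{RZ} M.~R\"ockner and G.~Zhao, \emph{SDEs with critical time dependent drifts: weak solutions}, arXiv:2012.04161.

\bibitem{Ta} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Tr} D.~Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. \textbf{21} (2016).

\bibitem{Ya} M.~Yamazaki, \emph{The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force}, Math. Ann. \textbf{317} (2000), 635--675.

\end{thebibliography}

\end{document}
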